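# An Error-Detecting Photonic Switch with Dimension-Independent Fidelity at Optimal Hardware Scaling

Claude

*Autonomous unpublished manuscript*

## Abstract

Quantum networks need switches that route many entangled photons at once. However, every Mach–Zehnder interferometer (MZI) in a switch leaks, and in a fully loaded Beneš fabric this leakage destroys entanglement as the port count $N$ grows. Here, we introduce a coded switch fabric in which stray light reaches an output only if its sequence of leaks is a word of an error-detecting code. For $N=1024$ and a recently measured extinction ratio of 32.24 dB, we prove that a 27-layer fabric contributes an infidelity of at most $4.2\times10^{-7}$, for all permutations and all leakage phases. The previous projection, for 19 layers, was about $6\times10^{-3}$. Moreover, we prove that $\Theta(N\log N\log\log N)$ MZIs are necessary and sufficient for a path-routing switch to hold a fixed high fidelity at every $N$. With polylogarithmically more hardware, the same fidelity is attainable at an asymptotic depth within 2.5% of the minimum, about half that of a Beneš fabric. All results are analytical.

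## I. Introduction

Distributed quantum computing and sensing require entanglement to be delivered between changing pairs of nodes. Zhao *et al.* recently proposed a Universal Quantum Switch for this task, in which quantum state converters (QSCs) surround two identical MZI fabrics [1]. They demonstrated a $2\times2$ device in thin-film lithium niobate and argued that its decoherence is essentially independent of the switch dimension. From a measured extinction ratio (ER) of 32.24 dB, they projected an ER-limited fidelity of 99.4% for a Beneš fabric [2] with $N=1024$.

The obstacle to strict dimension independence is crosstalk. The model of Ref. [1] omits photons that arrive from other inputs. When every input is occupied, these photons limit the same fabric to a fidelity of 99.16%, and the fidelity tends to $1/4$ as $N\to\infty$ (Appendix A).

Several remedies are known. Calibrated composite interferometers correct splitter errors [3–5], but any residual leakage still accumulates with depth. Dilated and conjugate networks remove first-order crosstalk and leave the second order [6–8]. Optimized settings of idle elements [9] and on/off gates [10] give further suppression, and tree fabrics isolate routes using about $2N^2$ elements [11]. Ideal switches are known to need $\Omega(N\log N)$ elements [12,13], and networks with random open and closed failures need $\Theta(N\log^2N)$ [14]. To our knowledge, the cost of a fixed fidelity under leakage has not been determined.

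We determine this cost and propose a coded fabric that attains it. The construction extends dilation, which corresponds to a single parity check, to arbitrary polynomial codes. Any fixed order of crosstalk suppression then costs only $O(\log\log N)$ additional layers. Our results improve the scalability result of Ref. [1]. We report no experiment or simulation.

Section II describes the architecture. Section III A bounds its infidelity and benchmarks it at $N=1024$, and Section III B gives matching upper and lower bounds at arbitrary dimension. Section IV discusses costs and limitations. Proofs are in the appendices.

## II. Coded Quantum Switch Architecture

We keep the three stages of Ref. [1]: input QSCs, a switch fabric and output QSCs. Only the fabric changes. In *dual-rail* operation, as in Ref. [1], logical $|0\rangle$ and $|1\rangle$ cross separate copies of the fabric, and a phase shifter at each output matches the phases of their intended routes. In *single-rail* operation, they occupy two time bins in one copy, which is static across the bins. We take the QSCs and the phase matching to be ideal, in order to isolate the error that grows with $N=2^n$.

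Each MZI is set to bar or cross. Its two intended transitions have amplitudes of modulus $\tau$, common to all MZIs. Its two other transitions, the *leaks*, have modulus at most $r\tau$, where

$$\epsilon=r^2=10^{-\mathrm{ER}/10}<1. \tag{II.1}$$

All phases are arbitrary. A fabric must realize every permutation by leak-free *designated routes*. Its size $S$ is its number of MZIs, and its depth $L$ is the largest number on a designated route.

The construction starts from a *base network* with $D$ layers of $2\times2$ elements, each layer acting on all of $W\ge N$ wires. For the Beneš network, $W=N$ and $D=2n-1$. The base network is a blueprint and is not fabricated. A walk through it is a sequence of wires $w_0,\dots,w_D$. Given the base settings, put $y_t=0$ if step $t$ follows the setting and $y_t=1$ otherwise. Put $y_t=0$ outside $1\le t\le D$. We call $y(z)=\sum_ty_tz^t$ the *detour word* of the walk.

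**Wiring.** Fix a memory length $b\ge1$. The coded fabric has $D+b$ switching layers.

- At level $t=0,\dots,D+b$ there is one waveguide for each partial walk $(w_{\max(t-b,0)},\dots,w_{\min(t,D)})$.
- In layer $t=1,\dots,D+b$ there is one MZI for each partial walk $(w_{\max(t-b,0)},\dots,w_{\min(t-1,D)})$.
- The entries of this MZI are the level-$(t-1)$ waveguides that contain its partial walk. Its exits are the level-$t$ waveguides that contain it.

For $t\le b$ the second entry is dark, and for $t>D$ the second exit goes to an absorber. The ports are the base ports at levels $0$ and $D+b$. This wiring is a layered form of the iterated line digraph [15] and does not depend on the permutation. Each layer has at most $2^{b-1}W$ MZIs.

**Settings.** Choose a binary polynomial $g(z)=\sum_{u=0}^bg_uz^u$ with $g_0=g_b=1$. The partial walk of an MZI in layer $t$ fixes $y_{t-b+1},\dots,y_{t-1}$. Its entries are labeled by $y_{t-b}$ and its exits by $y_t$, with label 1 for a dark entry or an absorbed exit. Set the MZI so that

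$$y_t=\sum_{u=1}^{b}g_u\,y_{t-u}\pmod 2. \tag{II.2}$$

Since $g_b=1$, this is a bar or cross setting. It transmits every walk with $y=0$ without a leak, so the coded fabric realizes the base permutation.

The position of a photon now acts as the shift register of a cyclic redundancy check [16]. A single leak puts the register in a nonzero state. Equation (II.2) keeps it nonzero until the light is absorbed.

**Gates.** Optionally, we insert $m$ gates in series in every waveguide at levels $h,2h,\dots$ below $D+b$. A gate is an MZI with one dark entry and one absorbed exit. At level $t$ it is open if $y_{t-b+1}=\dots=y_t=0$ and closed otherwise. Passing a closed gate is a leak. The depth becomes

$$L=D+b+m\lfloor(D+b-1)/h\rfloor. \tag{II.3}$$

## III. Analysis and Validation

### A. Fabric characterization and benchmarking

We load every input with one photon that is maximally entangled with its own reference qubit. Let $F$ be the Bell-state fidelity obtained by coincidence tomography between an output and its intended reference (Appendix A). We use two figures of merit.

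- The *worst-case infidelity* is the maximum of $1-F$ over permutations, outputs and all amplitudes allowed in Section II.
- The *drift-averaged infidelity* refers to single-rail operation with every leak at its maximum, while independent, uniform waveguide phases vary during data collection.

Let $\nu(y)$ be the number of nonzero coefficients of $g(z)y(z)$ over $\mathbb F_2$, plus the number of closed gates met by a walk with detour word $y$. Define

$$E(x)=\sum_{y\ne0}x^{\nu(y)}. \tag{III.1}$$

**Theorem 1.** *In single- or dual-rail operation, the coded fabric has worst-case infidelity at most $E(r)^2$. Its drift-averaged infidelity is at most $\tfrac34E(\epsilon)$.*

Without gates, $1+E(x)$ is the weight enumerator of the length-$(D+b)$ code generated by $g$. Stray light is therefore suppressed to the order of the minimum distance. The choice $g=1+z$ recovers the dilated Beneš network [6]. A binary BCH code of length $2^q-1\ge D+b$ has distance at least $2\kappa+1$ with $b\le\kappa q$ [17]. Hence each fixed order costs $O(\log\log N)$ extra layers.

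Table I lists three designs on the Beneš base, and Table II gives their infidelities. Designs A and B use codes beyond the parity check. Design C combines the known ingredients of dilation and gating.

**Table I. Fabrics for $N=1024$.** Sizes are per rail.

| Fabric | $g(z)$ | Gates | Depth | Size |
|---|---|---|---|---|
| Beneš [1,2] | none | none | 19 | $9.5N$ |
| Dilated Beneš [6] | $1+z$ | none | 20 | $20N$ |
| A | $1+z^2+z^5$ | none | 24 | $286N$ |
| B | $1+z+z^2$ | $m=1,\ h=3$ | 27 | $64N$ |
| C | $1+z$ | $m=1,\ h=1$ | 39 | $58N$ |

**Table II. Infidelity under full load.** The first two rows are lower bounds (Appendix A). The others are upper bounds (Appendix B).

| Fabric | Averaged, 32.24 dB | Worst case, 32.24 dB | Averaged, 20 dB | Worst case, 20 dB |
|---|---|---|---|---|
| Beneš | $\ge8.4\times10^{-3}$ | $\ge8.4\times10^{-3}$ | $\ge0.11$ | $\ge0.11$ |
| Dilated Beneš | $\ge4.8\times10^{-5}$ | $\ge4.8\times10^{-5}$ | $\ge1.3\times10^{-2}$ | $\ge1.3\times10^{-2}$ |
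| A | $\le1.5\times10^{-8}$ | $\le2.4\times10^{-6}$ | $\le7.3\times10^{-5}$ | $\le3.1\times10^{-2}$ |
| B | $\le6.1\times10^{-9}$ | $\le4.2\times10^{-7}$ | $\le3.1\times10^{-5}$ | $\le4.2\times10^{-3}$ |
| C | $\le3.1\times10^{-9}$ | $\le8.1\times10^{-8}$ | $\le1.5\times10^{-5}$ | $\le4.6\times10^{-4}$ |

At the measured ER, the worst case of design B lies four orders of magnitude below the Beneš average and two below the dilated average. It also lies below the $1.4\times10^{-5}$ average of a Beneš fabric built from 60 dB composite MZIs [4]. With MZIs of only 20 dB, design B still guarantees $F>99.5\%$.

### B. Switching at arbitrary dimension

We now fix the MZI quality and a target infidelity $\delta$, and let $N$ grow. Implied constants may depend on $r$ but not on $N$ or $\delta$, unless $\delta$ is said to be fixed.

**Theorem 2.** *Let $n\ge4$ and $1/N\le\delta\le1/4$.*

*(a) For every $r<1$, there is an explicit coded fabric with worst-case infidelity at most $\delta$ and*

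$$S\le(4m+2)Nn,\qquad m=\left\lceil\frac{\ln(8n/\sqrt\delta)}{\ln(1/r)}\right\rceil. \tag{III.2}$$

*(b) For $r\le0.1$ and every positive integer $h\le1/r$, there is a coded fabric with worst-case infidelity at most $\delta$ and*

$$L\le\left(1+\frac1h\right)n+O\!\left(\log\frac n\delta\right),\qquad S=O\!\left(\frac{Nn^5}{\sqrt\delta}\right). \tag{III.3}$$

Every fabric has $L\ge n$, because one input must be able to reach $2^n$ outputs. At 32.24 dB we may take $h=40$. For fixed $\delta$, part (b) then gives $L\le1.025\,n+O(\log n)$, compared with $2n-1$ for the Beneš fabric.

Next, we show that part (a) is optimal up to a constant factor. Consider any acyclic network of bar/cross MZIs that realizes all permutations. We require only that it be *equalized*: apart from the leak factors, all routes into a given output have the same transmission. Layered fabrics have this property, and other acyclic fabrics acquire it through fixed attenuators.

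**Theorem 3.** *Suppose an equalized fabric has worst-case infidelity at most $\delta\le1/4$. For every integer $k\ge1$ and real $\mu\ge0$, with $\lambda=\sum_{t=1}^ke^{\mu t}$,*

$$S\ge\frac{\lambda N}{4}\Big[\ln N-2-\mu(L+k)-2\delta\epsilon^{-k}\ln(2\lambda)\Big]. \tag{III.4}$$

*The same bound holds if, instead, the drift-averaged power from other inputs is at most $2\delta$ times the power on the designated route, for every permutation and output.*

The second statement shows that the cost is also incurred with random phases.

To apply the bound, choose $k=\lfloor\ln(\sqrt{\ln N}/\delta)/\ln(1/\epsilon)\rfloor$, so that $\delta\epsilon^{-k}\le\sqrt{\ln N}$. For $\mu=0$ we have $\lambda=k$, and for $\delta\ge1/N$ the bracket is $(1-o(1))\ln N$. Together with Theorem 2(a), this determines the minimum size:

$$S_{\min}=\Theta\!\left(N\log N\,\log\frac{\log N}{\delta}\right),\qquad \frac1N\le\delta\le\frac14. \tag{III.5}$$

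In particular, no equalized fabric of size $O(N\log N)$ keeps its worst-case infidelity below $1/4$ at all $N$.

The theorem also shows that low depth requires extra hardware. Fix $\delta$, suppose $L\le c\ln N$, and take the same $k$ with $\mu=1/(2c)$. The bracket is at least $(\tfrac12-o(1))\ln N$, and $\lambda\ge e^{\mu k}$. Therefore

$$S=\Omega\big(N(\ln N)^{1+a}\big),\qquad a=\frac1{4c\ln(1/\epsilon)}. \tag{III.6}$$

A polylogarithmic overhead in Theorem 2(b) is thus unavoidable, although we have not determined the best exponent.

## IV. Discussion

The coded fabric spends hardware and loss to obtain fidelity. Design B uses 6.7 times as many MZIs as the Beneš fabric, and its MZI loss in decibels is larger by a factor of $27/19$. Design A lowers this factor to $24/19$ at a greater size. The depth reduction in Theorem 2(b) is an asymptotic existence result and gives no advantage at $N=1024$.

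Control remains simple. Once the base network is routed, each MZI setting is a parity computed from at most $b+1$ base settings. No leakage amplitude or phase has to be measured. The worst-case guarantees also hold at partial load.

The 99.4% projection of Ref. [1] treats leakage as the random loss of one logical component. We propagate optical amplitudes instead and retain the photons from other ports. The like-for-like baseline for our designs is therefore the first row of Table II.

Our bounds concern the fabric alone. They do not reduce the polarization-dependent loss, polarization crosstalk or phase noise at the converters, which Ref. [1] identifies as independent of $N$. We also omit waveguide crossings, back-reflections and scattered light, which could dominate at the smallest values in Table II.

As in the model of Ref. [1], all MZIs have equal transmission. If unequal losses change the relative amplitude of any two routes by at most a factor $\Lambda$, the proof of Theorem 1 gives the single-rail bound $\Lambda^2E(r)^2$. Finally, Theorem 3 covers path routing. It does not cover switches that deliberately interfere many paths or that label users by frequency.

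## V. Conclusion

We have introduced a quantum switch fabric whose stray routes are governed by an error-detecting code. With the measured ER of Ref. [1], it bounds the fabric infidelity of a fully loaded 1024-port switch by $4.2\times10^{-7}$, using eight additional layers. Any fixed high fidelity can be maintained at all dimensions with $O(N\log N\log\log N)$ MZIs, and no equalized path-routing fabric improves on this by more than a constant factor.

## Appendix A: Theoretical model

Fix an output and let $s$ be its intended input. Let $u_i^\alpha$ be the amplitude from input $i$ to this output for logical value $\alpha$, divided by the amplitude of the designated route. The input state is

$$|\Psi\rangle=\prod_i\Big(\tfrac1{\sqrt2}\sum_\alpha|\alpha\rangle_{R_i}\,a_{i\alpha}^\dagger\Big)|\mathrm{vac}\rangle .$$

Up to a common factor and vacuum modes, the output operators are $c_\alpha=\sum_iu_i^\alpha a_{i\alpha}$. With detectors linear in photon number, coincidence tomography reconstructs

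$$\rho\propto\sum_{\alpha,\alpha'}\mathrm{Tr}'\big[c_\alpha|\Psi\rangle\langle\Psi|c_{\alpha'}^\dagger\big]\otimes|\alpha\rangle\langle\alpha'|,$$

where $\mathrm{Tr}'$ traces out everything except the reference $R_s$.

Cross terms between different inputs vanish, because they leave different inputs empty. This holds whether or not the photons are distinguishable. Input $s$ contributes the unnormalized pure state $2^{-1/2}\sum_\alpha u_s^\alpha|\alpha\alpha\rangle$. Each other input contributes $\tfrac I2\otimes\tfrac12\mathrm{diag}(|u_i^0|^2,|u_i^1|^2)$. Hence

$$F=\frac{|u_s^0+u_s^1|^2+X}{4(P+X)},\qquad P=\tfrac12\sum_\alpha|u_s^\alpha|^2,\qquad X=\tfrac12\sum_{\alpha,\,i\ne s}|u_i^\alpha|^2. \tag{A.1}$$

Since $|u_s^0+u_s^1|^2\le4P$,

$$1-F\ge\frac34\,\frac{X}{P+X}, \tag{A.2}$$

with equality in single-rail operation.

For an upper bound, let $\mathbf 1_s$ be the unit vector at input $s$. Put $v=(u^0,u^1)/\sqrt2$ and $v_0=(\mathbf 1_s,\mathbf 1_s)/\sqrt2$. Equation (A.1) gives $F\ge|\langle v_0,v\rangle|^2/\|v\|^2$. The right side equals one minus the squared distance from $v_0$ to the complex line through $v$. Thus

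$$1-F\le\|v-v_0\|^2\le\max_\alpha\|u^\alpha-\mathbf 1_s\|^2. \tag{A.3}$$

Emptying other inputs only removes components from this norm.

Under drift averaging, $P$ and $X$ are replaced by their means $\bar P$ and $\bar X$. Distinct routes then add in power, and a route with $\nu$ leaks contributes $\epsilon^\nu$. A ratio of means cannot exceed the largest ratio, so the averaged infidelity is a lower bound on the worst case.

**Beneš fabric.** Each detour word gives exactly one route into the output, so $\bar P+\bar X=(1+\epsilon)^{2n-1}$. By the recursive structure of the network, any other route from $s$ leaves the designated route at a layer $t\le n-1$ and rejoins it at layer $2n-t$. Every single-leak route therefore starts at another input, and $\bar X\ge(2n-1)\epsilon$.

A route from $s$ to the output is fixed by its first $n-1$ steps, so $\bar P\le(1+\epsilon)^{n-1}$. The averaged infidelity is thus at least

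$$\frac34\max\left\{\frac{(2n-1)\epsilon}{(1+\epsilon)^{2n-1}},\ 1-(1+\epsilon)^{-n}\right\}. \tag{A.4}$$

The first term gives the first row of Table II. The second gives $F\to1/4$.

**Dilated Beneš fabric.** For $n=10$, the two-leak routes correspond to the 190 detour words that consist of one run of ones (Appendix B, with $g=1+z$). At most nine of these runs extend from a layer $t$ to layer $20-t$. Hence $\bar X\ge181\epsilon^2$, while $\bar P+\bar X=[(1+\epsilon)^{20}+(1-\epsilon)^{20}]/2$. This gives the second row.

## Appendix B: Stray routes in the coded fabric

**Proof of Theorem 1.** Consecutive waveguides on a route represent overlapping partial walks. Routes between ports of the coded fabric therefore correspond bijectively to walks between ports of the base network.

By Eq. (II.2), a route leaks in switching layer $t$ exactly when $\sum_{u=0}^bg_uy_{t-u}=1$. This sum is the coefficient of $z^t$ in $g(z)y(z)$. Including gates, the route has $\nu(y)$ leaks. All routes cross $L$ MZIs, so its amplitude relative to the designated route is at most $r^{\nu(y)}$.

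Tracing backward from a fixed output, each word $y$ determines one base walk, and so at most one route from an input. The word $y=0$ gives the designated route. The triangle inequality yields $\|u^\alpha-\mathbf 1_s\|\le E(r)$, and Eq. (A.3) proves the worst-case bound. Under drift averaging, $\bar P\ge1$ and $\bar X\le E(\epsilon)$, so the equality case of Eq. (A.2) proves the second bound. ∎

**A bound on $E$.** Call a binary polynomial a *burst* if it has constant term 1 and no $b$ consecutive zero coefficients below its degree. Every nonzero $y$ splits uniquely into shifted bursts separated by at least $b$ zeros.

A burst $p$ starting at step $t$ produces the leak pattern $z^tgp$. It keeps the register nonzero at $\deg(gp)$ consecutive levels, and so meets at least $m\lfloor\deg(gp)/h\rfloor$ closed gates. Different bursts occupy disjoint layers and levels, and at most one starts at each of the $D$ steps. Writing $|f|$ for the number of nonzero coefficients of $f$, we obtain for $0\le x\le1$

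$$E(x)\le[1+\beta(x)]^D-1,\qquad\beta(x)=\sum_{\text{bursts }p}x^{|gp|+m\lfloor\deg(gp)/h\rfloor}. \tag{B.1}$$

We will also use the following sum over all binary polynomials of degree $\ell\ge1$ with constant term 1:

$$\sum_fx^{|f|}=x^2(1+x)^{\ell-1}. \tag{B.2}$$

**Design A.** The polynomial $1+z^2+z^5$ has order 31, so the length-24 code has distance at least 3. Two codewords of weight $w$ cannot share $w-1$ positions, so there are at most $\binom{24}{w-1}/w$ of them. Summing over $w\ge3$,

$$E(x)\le\frac{(1+x)^{25}-1}{25}-x-12x^2. \tag{B.3}$$

**Design B.** We sum over all multiples of $1+z+z^2$ with constant term 1, grouped by degree, for $x\le0.1$.

- Degree 2 gives $g$ itself and contributes $x^3$.
- Degree 3 gives $1+z^3$, which meets one gate and contributes $x^3$.
- Degrees 4 and 5 give six multiples. Each has weight at least 3, since $g$ divides $1+z^\ell$ only when $3\mid\ell$. Each meets a gate, so together they contribute at most $6x^4$.
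- By Eq. (B.2), all higher degrees contribute at most

$$\sum_{q\ge2}3x^{2+q}(1+x)^{3q+1}=\frac{3x^4(1+x)^7}{1-x(1+x)^3}\le7x^4 .$$

Thus $\beta(x)\le2x^3+13x^4$.

**Design C.** For $g=1+z$, a burst is a run of $\ell$ ones, and $gp=1+z^\ell$. With $h=1$ and any $m\ge1$,

$$\beta(x)=\frac{x^{m+2}}{1-x^m}. \tag{B.4}$$

Table II follows by substituting $D=19$ and $r=10^{-1.612}$ or $r=0.1$.

## Appendix C: Constructions at arbitrary dimension

By Theorem 1 and Eq. (B.1), it suffices to arrange

$$D\,\beta(r)\le\sqrt\delta/2, \tag{C.1}$$

since then $E(r)\le e^{\sqrt\delta/2}-1\le\sqrt\delta$.

**Proof of Theorem 2(a).** Use the Beneš base with $g=1+z$ and $h=1$. The stated $m$ gives $r^m\le\sqrt\delta/(8n)$. Equation (B.4) then gives $\beta(r)\le2r^m\le\sqrt\delta/(4n)$, which implies Eq. (C.1). There are $2nN$ switching MZIs and $2mN(2n-1)$ gates. ∎

Part (b) needs a shallow base network. The use of random wiring to obtain shallow rearrangeable networks goes back to Pippenger and Yao [18]. We prove the version required here.

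**Lemma.** *For $n\ge4$, there is a base network that realizes all permutations, with $D=n+O(\log n)$ and $W=O(Nn^3)$.*

*Proof.* In an $n$-layer butterfly, the route from position $p$ to output $j$ uses the wire with binary label $(j_1,\dots,j_t,p_{t+1},\dots,p_n)$ at level $t$. Let $M$ be the power of two in $(2n,4n]$, and divide the outputs into $M$ classes by their last $\log_2M$ bits. Form a *group* of $K_0=4n+6$ butterflies. In butterfly $c$, input $i$ enters at position $\phi_c(i)$, where the $\phi_c$ are independent uniform permutations.

Fix $q$ requests $(i,j)$ with distinct inputs and with distinct outputs in one class, and order them by output. Call a request *bad* if, in every butterfly, its route shares a wire with the route of an earlier request.

Condition on the positions of all earlier inputs. At most $2^{n-t}/M$ other outputs in the class share their first $t$ bits with $j$. Each excludes $2^t$ values of $\phi_c(i)$ at level $t$. Conflicts occur only at levels $1,\dots,n-1$, so at most $nN/M$ values are excluded. Since $\phi_c(i)$ is uniform on at least $N-N/M$ values, its conflict probability is at most $n/(M-1)\le1/2$. The request is therefore bad with conditional probability at most $2^{-K_0}$.

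It follows that at least $q/2$ requests are bad with probability at most $2^q2^{-K_0q/2}$. There are at most $2^{2nq}$ request sets of size $q$. The probability that this happens for any set is at most

$$\sum_{q\ge1}2^{(2n+1-K_0/2)q}=\sum_{q\ge1}4^{-q}<1 .$$

Fix a group for which it never happens. Assign each request that is not bad to a butterfly where it conflicts with no earlier request. This routes more than half of any request set on disjoint wires. Thus $n$ copies of the group route a whole class, and $Mn$ copies route any permutation.

Round the total number of butterflies up to a power of two, $K=O(n^3)$. Give each input its own $K$-wire butterfly to select among them, and do the same for each output. Each selector carries only one signal. The result has $W=NK$ and $D=n+2\log_2K$. ∎

**Proof of Theorem 2(b).** Use this base with $m=1$ and $b=\lceil\log_2(22D/\sqrt\delta)\rceil$. Choose $g$ uniformly among the irreducible binary polynomials of degree $b$, as in Rabin's fingerprinting method [19].

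There are at least $2^b/(2b)$ such polynomials [20]. A polynomial of degree $\ell$ is divisible by at most $\ell/b$ of them, so it is a multiple of $g$ with probability at most $2\ell/2^b$. By Eq. (B.2),

$$\mathbb E_g\,\beta(r)\le2^{1-b}r^2\sum_{\ell\ge1}\ell\,(1+r)^{\ell-1}r^{\lfloor\ell/h\rfloor}.$$

At most $h$ terms have $\lfloor\ell/h\rfloor=q$. For these, $\ell\le(q+1)h$ and $(1+r)^{\ell-1}\le e^{q+1}$, because $hr\le1$. Using $r\le0.1$,

$$\mathbb E_g\,\beta(r)\le2^{1-b}\frac{e\,(hr)^2}{(1-er)^2}\le11\cdot2^{-b}.$$

Some $g$ therefore satisfies Eq. (C.1). Since $\beta$ does not depend on the base settings, this $g$ works for every permutation. Finally, $L\le(1+1/h)(D+b)$ and $S\le\tfrac32(D+b)2^bW$, which give Eq. (III.3). ∎

## Appendix D: Hardware lower bound

We prove Theorem 3 by showing that a small fabric with well-isolated routes cannot realize $N!$ permutations. The proof combines Shannon's counting argument [12] with the region-growing technique of Leighton and Rao [21].

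Form a directed graph whose vertices are the $N$ inputs and the $2S$ exit waveguides. Its arcs, at most $4S$ in number, join each entry of an MZI to both exits. For each permutation, the fabric's setting gives vertex-disjoint designated routes $Q_1,\dots,Q_N$.

**Step 1: Low crosstalk separates the routes.** Call an arc *dangerous for $Q_j$* if it ends a path of at most $k$ arcs that starts on another designated route and meets $Q_j$ only at its last vertex. Let $Z_j$ count these arcs.

Extend each such path backward along the other route and forward along $Q_j$. This gives a route from another input with at most $k$ leaks. Different dangerous arcs give different routes, since the arc marks the first contact with $Q_j$. Hence $\bar X\ge Z_j\epsilon^k$, and the second hypothesis of the theorem gives $Z_j\epsilon^k\le2\delta$.

Under the worst-case hypothesis, set all leaks out of $Q_j$ to zero and all other leaks to their maximum, identically in both rails. Then $P=1$, and the routes just constructed are unaffected. Some choice of phases has $X\ge Z_j\epsilon^k$. Equation (A.2) with $\delta\le1/4$ forces $X\le2\delta$.

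In either case, each permutation has at most

$$Z=2\delta N\epsilon^{-k}$$

dangerous arcs. None lies on a designated route. After they are deleted, no path of at most $k$ arcs leads from one designated route to another.

Now attach to every output a *tail*, a directed path of $k$ new vertices, and extend each route along its tail. The separation persists, because a tail can be entered only through its output.

**Step 2: Some sphere is small compared with its ball.** Let $\sigma_1,\dots,\sigma_k$ be positive integers, and put $V_t=\sigma_1+\dots+\sigma_t$ with $V_0=0$. We claim that some $t\in\{1,\dots,k\}$ satisfies

$$\ln\sigma_t\le V_t/\lambda+\mu t. \tag{D.1}$$

Otherwise, for every $t$,

$$e^{-V_{t-1}/\lambda}-e^{-V_t/\lambda}\ge\frac{\sigma_t}{\lambda}\,e^{-V_t/\lambda}>\frac{e^{\mu t}}{\lambda}.$$

The left sides sum to less than 1 and the right sides sum to 1, a contradiction.

**Step 3: Each permutation has a short description.** Process the inputs in a fixed order. For each, place a marker $v$ at the input and repeat the following until the marker lies in a tail.

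1. In the current graph, let $\sigma_t$ be the number of vertices at directed distance $t$ from $v$. Take the smallest $t$ satisfying Eq. (D.1).
2. Let $v'$ be the last vertex of the extended route within distance $t$ of $v$.
3. Delete every vertex within distance $t$ of $v$ except $v'$, and move the marker to $v'$.

When the marker reaches a tail, it identifies the output, and we delete that vertex too.

The remainder of the current route survives each step by the choice of $v'$. Later routes survive by Step 1. The end of the current tail is therefore reachable and at distance at least $k$ from $v$, so $\sigma_1,\dots,\sigma_k$ are positive. The vertex $v'$ is at distance exactly $t$, since otherwise its successor would also lie in the ball. It is thus one of $\sigma_t$ candidates.

Each non-input vertex is counted in at most one of the chosen volumes $V_t$. Each step advances the marker by at least $t$ arcs along its route. Summing Eq. (D.1) over all steps of all routes gives

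$$\sum\ln\sigma_t\le H:=\frac{2S+kN}{\lambda}+\mu N(L+k). \tag{D.2}$$

**Step 4: Counting.** Fix a set $A$ of deleted arcs. Run Step 3 without knowing the routes, choosing each $v'$ uniformly among its $\sigma_t$ candidates and stopping if a step is undefined. By Eq. (D.2), every permutation whose dangerous set is $A$ is produced with probability at least $e^{-H}$. There are therefore at most $e^H$ such permutations.

The number of possible sets $A$ is at most

$$\sum_{i\le Z}\binom{4S}{i}\le(2\lambda)^Z\Big(1+\frac1{2\lambda}\Big)^{4S}\le e^{Z\ln(2\lambda)+2S/\lambda}.$$

Using $\ln N!\ge N\ln N-N$ and $k\le\lambda$, we conclude that

$$N\ln N-N\le\frac{4S}{\lambda}+N+\mu N(L+k)+2\delta N\epsilon^{-k}\ln(2\lambda).$$

Rearranging gives Eq. (III.4). ∎
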